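\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Core-Stable Kidney Exchange with a\\ Constant Number of Altruistic Donors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kidney exchange platform can keep coalitions of hospitals from leaving by adding altruistic donors. For random markets with $m$ participants and a fixed cycle-length bound $\Delta$, Cs\'aji and Nguyen showed that $O(\log m)$ donors suffice. We show that the requirement does not grow with the market. With $t$ classes of participants and positive compatibility probabilities at least $p$, the expected requirement is at most $3t/p^2$ for every $\Delta$, including $\Delta=\infty$, and its tail is sub-Gaussian. For fixed $p$, both the linear dependence on $t$ and the order of the tail exponent are optimal for every $\Delta$.

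We also study sparse markets. For fixed $\Delta$ the expected requirement is $O(t\,p^{-1-1/\lfloor\Delta/2\rfloor})$, and this is tight for all large $\Delta$. For pairwise exchange, with ownership allowed to depend on the realized graph, the tight order is $t\log(2/p)$. For $\Delta\ge3$, such ownership can force $\Omega(\log m)$ donors.
\end{abstract}

\noindent\textbf{Keywords:} kidney exchange; supplemented core; altruistic donors; random graphs; cooperative games

\section{Introduction}

Hospitals and countries that pool their patient--donor pairs keep the option of arranging transplants among themselves. A platform that wants to retain them should choose an exchange in the core, but the core can be empty. \citet{CN} proposed to repair this with altruistic donors who register with the platform and are unavailable to deviating coalitions. Such donors are scarce, so the proposal depends on how many are needed.

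Their main theorem concerns a random market with $m$ vertices, $g$ groups, positive compatibility probabilities at least $p$, and cycles of length at most $\Delta$. It states that $C(g,p,\Delta)\log(m+2)$ donors suffice, both in expectation and with probability $1-(m+2)^{-4}$. The constant in their proof is exponential in $\Delta$. We state our results in terms of the number $t\le 2g$ of classes, obtained by separating the altruists from the other members of each group.

Our main result, Theorem~\ref{thm:main}, removes the dependence on both $m$ and $\Delta$. The required number $d$ of donors satisfies
\[
 \E[d]\le \frac{3t}{p^2},\qquad
 \Pr(d\ge z)\le\exp\Bigl(-\frac{p^2z^2}{20t}\Bigr)\quad\text{for } z\ge\frac{12t}{p^2}.
\]
The sizes of the classes and the number and sizes of the organizations are arbitrary. For fixed $p$ and every $\Delta$, both estimates are best possible up to constants. The main idea is to choose the patients to be served \emph{before} the arcs are drawn. We choose them so that no coalition could block even if every possible arc were present. It then suffices to cover one fixed set of vertices in the random graph.

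Our second result concerns the dependence on $p$, which matters when patients are hard to match. For fixed $\Delta$ we show that $\E[d]=O(t\,p^{-1-1/\lfloor\Delta/2\rfloor})$. For every $\Delta\ge800$ we construct markets that attain this order in both $t$ and $p$. These markets need a number of donors linear in their size, so the lower bound on the probabilities cannot be dropped in general.

Our third result shows that it can be dropped for pairwise exchange. In that case $O(t\log(2\min\{m,1/p\}))$ donors suffice in expectation, even if the vertices are assigned to organizations by an adversary who sees the graph. Against such an adversary the order $t\log(2/p)$ is optimal. For every fixed $\Delta\ge3$, the same adversary can force $\Omega(\log m)$ donors already at $p=1/2$. The proof of \citet{CN} works for all assignments simultaneously, so no argument with that feature could remove their logarithm.

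Section~\ref{sec:model} sets up the model. Section~\ref{sec:low} gives the lower bounds, Section~\ref{sec:up} gives the upper bounds, and Section~\ref{sec:conc} lists what remains open. The longer probabilistic arguments are in the Appendix.

\subsection*{Related Literature}

The closest work is \citet{CN}, whose model and Rounding Lemma we use. That lemma rests on \citet{Scarf} and on the approach of \citet{NV}. We also improve two deterministic bounds of \citet{CN}. For graphs with $t$ types and $n$ organizations they need $(3t+1)(\Delta-1)n$ donors, and we need $3t$. For pairwise exchange they bound $d$ by the number of independent odd cycles, and we bound it by a parameter that is never larger. The pairwise game and its examples with an empty core are due to \citet{CKM}. \citet{AR} study individual rationality in large random markets, and \citet{RSU} brought the Gallai--Edmonds decomposition to kidney exchange.

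Several of our tools adapt known ideas. \citet{KW} showed that games with few player types and small essential coalitions have approximate cores. In our setting only the vertices have few types, while the players may all differ and coalitions are unrestricted. Our lower bounds use the familiar link between empty cores and integrality gaps \citep{DIN}. The embedding in Section~\ref{sec:cyc} is a greedy relative of that of \citet{AF}. Lemma~\ref{lem:pack} refines the standard argument for almost perfect packings \citep{Ruc}, and Lemma~\ref{lem:kappa} uses the switching method \citep[see][]{Wor}.

\section{Model and Preliminaries}\label{sec:model}

An economy consists of a directed compatibility graph $\G$ on a set $V$ of $m$ vertices, a bound $\Delta\in\{2,3,\dots,\infty\}$, and an \emph{ownership partition} $V=V^1\cup\dots\cup V^n$ among $n$ organizations. The vertices in $U^i\subseteq V^i$ have patients. The others are altruists, and every other vertex has an arc to each of them.

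\paragraph{Exchanges.}
An \emph{exchange} is a family of disjoint directed cycles of length between $2$ and $\Delta$. The utility $u_i$ of organization $i$ is the number of covered vertices of $U^i$. As in \citet{CN}, we count additional donors who have the compatibilities required of them. Thus a \emph{supplemented exchange with $k$ donors} consists of such cycles and $k$ \emph{chains}, all disjoint, where a chain is a directed path of $\G$ with at most $\Delta-1$ vertices. (A cycle through several additional donors splits into one chain per donor.) In particular, one donor can cover any single vertex.

\begin{definition}
A nonempty coalition \emph{blocks} a supplemented exchange if some exchange on its own vertices gives each member strictly higher utility. An unblocked supplemented exchange is \emph{stable}; equivalently, it lies in the supplemented core. We write $d$ for the least number of donors in a stable supplemented exchange, and $d^*$ for the maximum of $d$ over all ownership partitions of the same graph.
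\end{definition}

Raising utilities preserves stability, so in all our upper bounds the exchange can be taken Pareto optimal for the given donors. If an economy splits into parts that share no organization and are joined by no arc, then $d$ is at least the sum of its values on the parts, since each chain lies in one part.

\paragraph{Compatibility graphs.}
In a \emph{$(t,p)$-market}, $V$ is divided into at most $t$ classes $V_\theta$, and the classes and the sets $V^i,U^i$ are fixed arbitrarily. For distinct $u\in V_\theta$ and $v\in V_\eta$, the arc $(u,v)$ is then drawn independently with probability $p_{\theta\eta}\in\{0\}\cup[p,1]$. The model of \citet{CN} with $g$ groups is a $(2g,p)$-market, and a $(g,p)$-market if there are no altruists. Their graphs with $t$ types are the $(t,1)$-markets. Our examples have no altruists, and all unspecified probabilities in them are zero.

\subsection{Supplementary Lemmas}

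A \emph{fractional exchange} gives nonnegative weights $y_c$ to the cycles of length at most $\Delta$ so that $y(v):=\sum_{c\ni v}y_c\le1$ for every vertex $v$.

\begin{lemma}[Rounding Lemma; \citealp{CN}, Lemma 2]\label{lem:scarf}
Every economy has a fractional exchange $y$ such that any supplemented exchange with $u_i\ge b_i:=\lfloor\sum_{v\in U^i}y(v)\rfloor$ for all $i$ is stable.
\end{lemma}

\begin{lemma}[\citealp{Bar}]\label{lem:matrix}
The entries of a real matrix can each be rounded up or down so that every row sum, every column sum and the total sum are also rounded up or down.
\end{lemma}

For $\Delta=2$, exchanges are matchings in the undirected graph $G$ of mutual compatibilities. Let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of neighbors of $D$ outside $D$. We call the components of $G[D]$ \emph{blocks}. A graph is \emph{factor-critical} if it has a perfect matching after the deletion of any one vertex.

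\begin{lemma}[Gallai--Edmonds; see \citealp{LP}]\label{lem:GE}
The blocks are factor-critical. Every maximum matching matches $A$ into distinct blocks, matches all but one vertex of each block within that block, and matches $G-A-D$ perfectly.
\end{lemma}

Call a family of blocks \emph{free} if some maximum matching misses a vertex in each of them. By Lemma~\ref{lem:GE}, this holds exactly when $A$ can be matched into distinct blocks outside the family. The free families therefore form a matroid, the dual of a transversal matroid. Let $\kappa(G)$ be the largest size of a free family of blocks with more than one vertex each.

\section{Lower Bounds}\label{sec:low}

We begin with bounds that hold for every cycle length.

\begin{theorem}\label{thm:lowall}
There is an absolute constant $m_0$ such that the following hold for all $\Delta$ and $t$.
\begin{enumerate}
\item[(i)] Some $(t,1)$-market has $d\ge\lfloor t/m_0\rfloor$.
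\item[(ii)] For $0<p<1$ and $z\ge t$, some $(t,p)$-market has $\Pr(d\ge z)\ge\exp(-C_pz^2/t)$, where $C_p$ depends only on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\citet[Example 2]{CN} give a $25$-vertex economy whose core is empty for all $6\le\Delta\le\infty$. Their Theorem~1 gives an economy with an empty core for each $\Delta\le5$. None of these has altruists. After adding isolated vertices, we have for every $\Delta$ an economy $\Gamma$ with $d\ge1$ and with a number $m_0$ of vertices that does not depend on $\Delta$.

For (i), take disjoint copies of $\Gamma$ and make each vertex a class. For (ii), let each class consist of the vertices of $\ell=\lceil z/t\rceil\le2z/t$ copies, each with its own organizations, and set $p_{\theta\theta}=p$. With probability at least $\min\{p,1-p\}^{t(m_0\ell)^2}$, the realized graph is exactly the union of the $t\ell\ge z$ copies.
\end{proof}

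One more class of isolated vertices makes these markets as large as desired. The remaining constructions use two classes that let organizations transfer utility.

\begin{lemma}\label{lem:three}
Let $\Delta<\infty$, and consider an economy without altruists in which organizations $1,2,3$ own at most $M$ vertices each. Let $v_{ij}$ be the maximum of $u_i+u_j$ over exchanges on $V^i\cup V^j$, and let $v^*$ be the maximum of $u_1+u_2+u_3$ over all exchanges. Add classes $X$ and $Y$ with all arcs between them in both directions, giving each of the three organizations $M$ vertices in $X$ and $2M$ in $Y$. In the new economy,
\[
 (\Delta-1)d\ \ge\ \tfrac12(v_{12}+v_{13}+v_{23})-v^*-\tfrac32 .
\]
\end{lemma}

\begin{proof}
Take a stable supplemented exchange with $d$ donors. No organization blocks alone, so $u_i\ge2M$ for $i\le3$. Suppose that $u_i+u_j\le v_{ij}+4M-2$, and let the utilities $(a_i,a_j)$ attain $v_{ij}$. The numbers $z_i=u_i+1-a_i-M$ and $z_j=u_j+1-a_j-M$ are positive and sum to at most $2M$. The two organizations can therefore pair all their $2M$ vertices in $X$ with vertices in $Y$, at least $z_i$ of which belong to $i$ and at least $z_j$ to $j$. Both gain, a contradiction.

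Summing over the three pairs gives $u_1+u_2+u_3\ge\frac12(v_{12}+v_{13}+v_{23})+6M-\frac32$. On the other hand, cycles contribute at most $v^*+2|X|=v^*+6M$ to this sum, and chains at most $(\Delta-1)d$.
\end{proof}

Part (i) of the next theorem shows that donors remain necessary when every class is large.

\begin{theorem}\label{thm:lowpair}
Let $\Delta=2$ and $t\ge3$.
\begin{enumerate}
\item[(i)] For every $p$ there are $(t,p)$-markets with $m\to\infty$, three organizations and all classes of size linear in $m$, such that $\Pr(d\ge t-3)\to1$.
\item[(ii)] There are absolute constants $c,p_0>0$ such that for $p\le p_0$ some $(t,p)$-market has $\E[d^*]\ge ct\log(1/p)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Take $t-2$ classes with $p_{\theta\theta}=p$. Each organization owns $s$ vertices in each class, where $s$ is odd. As $s\to\infty$, the $2s$ vertices that any two organizations own in a class have a perfect matching with probability tending to one \citep[Chapter 4]{JLR}. Then $v_{ij}=2s(t-2)$, while $v^*\le(3s-1)(t-2)$ by parity. Lemma~\ref{lem:three} with $M=s(t-2)$ gives $d\ge t-\frac72$, and $d$ is an integer.
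\end{proof}

Part (ii) is proved in Appendix~\ref{app:low}. With longer cycles, $d^*$ is unbounded even for constant $p$.

\begin{theorem}\label{thm:adaptive}
For $3\le\Delta<\infty$ there are $c_\Delta>0$ and $(\Delta+3,\frac12)$-markets with $m\to\infty$ such that $\Pr(d^*\ge c_\Delta\log m)\to1$.
\end{theorem}

\begin{proof}
Let $h=\lfloor\frac1{12}\log_2N\rfloor$. Take classes $A_1,A_2,A_3$ of size $N$ and $B_1,\dots,B_{\Delta-2}$ of size $3h$. Arcs from $A_i$ to $A_j$ have probability $\frac12$ for $i<j$. All arcs along $A_i\to B_1\to\dots\to B_{\Delta-2}\to A_j$ are present, for all $i,j$.

With probability tending to one there are $2h$ disjoint triples in $A_1\times A_2\times A_3$, each spanning all three possible arcs, with no arcs between different triples. Indeed, choose the $6h$ vertices in turn from disjoint pools of size $\lfloor N/(2h)\rfloor$. Each candidate independently has the required arcs and non-arcs to the vertices already chosen with probability at least $2^{-6h}\ge N^{-1/2}$.

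Give organization $i\le3$ the chosen vertices of $A_i$ and $h$ vertices of each $B$-class. A fourth organization owns the rest. Any two of the first three can form $2h$ disjoint cycles of length $\Delta$, so $v_{ij}\ge2h\Delta$. Every feasible cycle has one vertex from each $B$-class and one or two from the $A$-classes. An exchange thus has at most $3h$ cycles, and at most $2h$ of them contain two chosen vertices. Hence $v^*\le3h(\Delta-1)+2h$. Lemma~\ref{lem:three} with $M=h\Delta$ gives $(\Delta-1)d^*\ge h-\frac32$, and $m=3N+O(h\Delta)$.
\end{proof}

Finally, with long cycles the requirement is polynomial in $1/p$ even for fixed ownership. Put
\[
 \alpha(\Delta):=1+\frac1{\lfloor\Delta/2\rfloor}.
\]

\begin{theorem}\label{thm:lowp}
For $800\le\Delta<\infty$ there are $c_\Delta,t_\Delta>0$ such that, for all $t\ge t_\Delta$ and $0<p\le1$, some $(t,p)$-market has $\E[d]\ge c_\Delta\,t\,p^{-\alpha(\Delta)}$.
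\end{theorem}

In the construction, several large organizations compete for vertices held by many small ones. Stability forces the total utility up to a constant fraction of the fractional optimum, and no integral exchange reaches that level. The proof is in Appendix~\ref{app:low}.

\section{Upper Bounds}\label{sec:up}

\subsection{Pairwise Exchange}

\begin{theorem}\label{thm:pair}
Let $\Delta=2$. Every graph satisfies $d^*\le\kappa(G)$. There is an absolute constant $C$ such that every $(t,p)$-market satisfies
\[
 \E[d^*]\le C\,t\log\bigl(2\min\{m,1/p\}\bigr).
\]
\end{theorem}

Each block with more than one vertex contains an odd cycle, and no edge joins two blocks. The first statement therefore implies Theorem~2 of \citet{CN}. The second follows from the first and the next lemma.

\begin{lemma}\label{lem:kappa}
Every $(t,p)$-market satisfies $\E[\kappa(G)]\le Ct\log(2\min\{m,1/p\})$, with $C$ absolute.
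\end{lemma}

The proof is in Appendix~\ref{app:pair}. It rewires three blocks into one without changing the probability of the graph. Counting these operations in both directions shows that each class contributes, on average, a bounded number of blocks at each scale.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix any ownership partition, and take $y$ and $b_i$ from Lemma~\ref{lem:scarf}. Let $D_0$ be the union of the one-vertex blocks. All neighbors of $D_0$ lie in $A$. So $y$ restricts to a fractional matching between $A$ and $D_0$ that covers $U^i\cap D_0$ with total weight at least $b_i-|U^i\setminus D_0|$. View it as a flow from $A$ through $D_0$ to the organizations, with unit vertex capacities and these integer lower bounds. By flow integrality, some matching meets the same bounds.

Augment it to a maximum matching, which keeps covered vertices covered. By Lemma~\ref{lem:GE}, at most $\kappa(G)$ vertices outside $D_0$ are now missed. Giving each of them a donor yields $u_i\ge b_i$ for all $i$.
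\end{proof}

\subsection{Cyclic Exchange}\label{sec:cyc}

\begin{theorem}[Main theorem]\label{thm:main}
For every $\Delta\in\{2,3,\dots,\infty\}$, every $(t,p)$-market satisfies the following.
\begin{enumerate}
\item[(i)] $\E[d]\le3t/p^2$, and $\Pr(d\ge z)\le\exp(-p^2z^2/(20t))$ for all $z\ge12t/p^2$.
\item[(ii)] If $p=1$, then $d\le3t$. If also $\Delta\le3$, then $d\le t$.
\item[(iii)] If $\Delta<\infty$, then $\E[d]\le C_\Delta\,t\,p^{-\alpha(\Delta)}$, where $C_\Delta$ depends only on $\Delta$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:lowpair}(i), the bound $t$ in (ii) is optimal for $\Delta=2$ up to an additive $3$. In the proof we may assume that $\Delta$ is finite, since $\Delta=\infty$ is equivalent to $\Delta=m+1$.

A \emph{pattern} is a cyclic sequence of between $2$ and $\Delta$ classes in which every step $\theta\to\eta$ has $p_{\theta\eta}>0$. Let $\mu^\pi_\theta$ be the number of occurrences of $\theta$ in the pattern $\pi$. Let $\mathcal C$ be the convex cone generated by the vectors $\mu^\pi$. The first lemma fixes the vertices to be covered.

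\begin{lemma}\label{lem:target}
There are a set $W\subseteq V$ and a vector $x\in\mathcal C$, neither depending on the random arcs, such that $|W\cap V_\theta|=\lceil x_\theta\rceil$ for all $\theta$ and every supplemented exchange covering $W$ is stable.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the graph of all arcs that have positive probability. Apply Lemma~\ref{lem:scarf} to $\mathcal K$ with the given ownership, obtaining $y$ and $b_i$. Put $x_\theta=\sum_{v\in V_\theta}y(v)$. Then $x\in\mathcal C$ and $\lceil x_\theta\rceil\le|V_\theta|$.

Round the matrix with entries $\sum_{v\in U^i\cap V_\theta}y(v)$ by Lemma~\ref{lem:matrix}, and select that many vertices from each $U^i\cap V_\theta$. This selects at least $b_i$ vertices of $U^i$ and at most $\lceil x_\theta\rceil$ of $V_\theta$. Add arbitrary vertices to obtain $W$. A supplemented exchange of $\G$ that covers $W$ is stable in $\mathcal K$. Since $\G\subseteq\mathcal K$, any deviation in $\G$ is also available in $\mathcal K$, so it is stable in $\G$.
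\end{proof}

Next we plan how to cover $W$. A \emph{template} is a set of \emph{slots}, each labeled by a class, partitioned into directed cycles of length between $2$ and $\Delta$ and directed paths (chains) with at most $\Delta-1$ slots. An arc from a $\theta$-slot to an $\eta$-slot is allowed only if $p_{\theta\eta}>0$.

\begin{lemma}\label{lem:template}
For every $x\in\mathcal C$ there is a template with exactly $\lceil x_\theta\rceil$ slots of each class $\theta$ and at most $3t$ chains. If $\Delta\le3$, then $t$ chains suffice.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $x=\sum_\pi\lambda_\pi\mu^\pi$ with $\lambda\ge0$ and at most $t$ patterns in the sum. Create $\lfloor\lambda_\pi\rfloor$ cycles of each pattern $\pi$. It remains to treat $x'=\sum_\pi\lambda'_\pi\mu^\pi$, where $\lambda'_\pi=\lambda_\pi-\lfloor\lambda_\pi\rfloor$.

If $\Delta\le3$, create one more cycle of each of these patterns and delete the surplus slots from the new cycles. Each of them stays intact, becomes a single chain, or disappears.

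For general $\Delta$, let $f_{\theta\eta}$ count the steps $\theta\to\eta$ in the patterns, with weights $\lambda'_\pi$. Row $\theta$ and column $\theta$ of $f$ both sum to $x'_\theta$, and the total is at most $t\Delta$. Round $f$ to $\hat f$ by Lemma~\ref{lem:matrix}. Create $\lceil x'_\theta\rceil$ slots of each class $\theta$, and draw $\hat f_{\theta\eta}$ arcs from $\theta$-slots to $\eta$-slots, with all tails distinct and all heads distinct. The result is a disjoint union of paths and cycles, possibly including loops. It has at most $t\Delta$ arcs, and at most one slot of each class has no incoming arc.

Suppose that a slot on a cycle has the same class as a slot in another component. Interchange their successors, one of which may be absent. This merges the two components and does not change which slots have an incoming arc. Repeat as long as possible. Now take the first slot of each path and one slot of each cycle. Their classes are distinct, so there are at most $t$ components.

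A component with $L$ slots has at least $L-1$ arcs, and it can be cut into $\lceil L/(\Delta-1)\rceil\le1+(L-1)/(\Delta-1)$ chains. The total is at most $t+t\Delta/(\Delta-1)\le3t$.
\end{proof}

Part (iii) also uses a packing estimate, proved in Appendix~\ref{app:cyc}.

\begin{lemma}\label{lem:pack}
Let $k\ge2$, and let $Q_1,\dots,Q_k$ be disjoint sets of equal size. Suppose that the arcs from $Q_i$ to $Q_{i+1}$ (indices modulo $k$) appear independently, each with probability at least $p$. A largest family of disjoint $k$-cycles on these arcs misses $O_k(p^{-k/(k-1)})$ vertices in expectation, whatever the size of the sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ and $x$ from Lemma~\ref{lem:target} and a template from Lemma~\ref{lem:template}. We fill the slots with the vertices of $W$, in a fixed order. The candidates for a slot $s$ of class $\theta$ are the unused vertices of $W\cap V_\theta$. For each candidate $v$, inspect the arc to $v$ from the occupant of the preceding slot, and the arc from $v$ to the occupant of the following slot, whenever those slots exist and are filled. If some candidate has all its inspected arcs, place it in $s$. Otherwise place any candidate in $s$ and call $s$ \emph{bad}.

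No arc is inspected twice. Indeed, an inspected arc joins a placed vertex to an unplaced one, and the placed vertex and the direction of the arc determine the slot being filled. Hence, given the past, a slot with $j$ candidates is bad with probability at most $(1-p^2)^j$. Within a class, $j$ runs deterministically through $\lceil x_\theta\rceil,\dots,1$.

Let $\beta$ be the number of bad slots. Every template arc between two slots that are not bad is present in $\G$, because it was inspected when the later slot was filled. Detach each bad slot and make it a one-vertex chain. Each detachment adds at most two chains, and a broken cycle leaves a path with at most $\Delta-1$ vertices. We obtain a supplemented exchange covering $W$, so
\begin{equation}\label{eq:d}
 d\le3t+2\beta,
\end{equation}
with $t$ in place of $3t$ if $\Delta\le3$. If $p=1$ then $\beta=0$, which proves (ii). In general $\E[\beta]\le t\sum_{j\ge1}(1-p^2)^j=t(p^{-2}-1)$, so $\E[d]\le3t/p^2$.

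For the tail, let $\lambda\ge0$. Using $\log(1+e^s)\le\max\{s,0\}+e^{-|s|}$, we get
\[
 \log\E[e^{\lambda\beta}]\le t\sum_{j\ge1}\log\bigl(1+e^{\lambda-p^2j}\bigr)
 \le\frac t{p^2}\int_0^\infty\log\bigl(1+e^{\lambda-s}\bigr)\,ds
 \le\frac t{p^2}\Bigl(\frac{\lambda^2}2+2\Bigr).
\]
If $d\ge z\ge12t/p^2$, then $\beta\ge3z/8$ by \eqref{eq:d}. Markov's inequality with $\lambda=3p^2z/(8t)$ gives
\[
 \log\Pr(d\ge z)\le\frac{2t}{p^2}-\frac{9p^2z^2}{128t}
 \le\Bigl(\frac1{72}-\frac9{128}\Bigr)\frac{p^2z^2}t\le-\frac{p^2z^2}{20t}.
\]
This proves (i).

For (iii), note that repeating a pattern of length $\ell$ exactly $\lfloor\Delta/\ell\rfloor$ times gives a pattern longer than $\Delta/2$. Such patterns therefore generate $\mathcal C$. Write $x=\sum_\pi\lambda_\pi\mu^\pi$ using at most $t$ of them. To each position of each $\pi$, assign $\lfloor\lambda_\pi\rfloor$ vertices of $W$ from the appropriate class, all these sets being disjoint. At most $t(\Delta+1)$ vertices of $W$ are left over. Apply Lemma~\ref{lem:pack} to each pattern; its length $k$ satisfies $k/(k-1)\le\alpha(\Delta)$. Finally, give one donor to each uncovered vertex of $W$.
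\end{proof}

\begin{remark}
At the confidence level $1-(m+2)^{-4}$ used by \citet{CN}, part (i) gives
\[
 d\le\max\bigl\{12t/p^2,\ 9\sqrt{t\log(m+2)}/p\bigr\}.
\]
By Theorem~\ref{thm:lowall}(ii), the order $\sqrt{\log m}$ is optimal at that level.
\end{remark}

\section{Conclusions}\label{sec:conc}

In the random compatibility model, the reserve needed for stability depends on how many classes there are and on how hard they are to match. It can be bounded without reference to the number of patients, the number of organizations or the cycle length. For fixed $p$ we have determined its worst-case order for every $\Delta$. As $p\to0$, we have determined the order for $800\le\Delta<\infty$, and for $\Delta=2$ under adversarial ownership. The threshold $800$ has not been optimized. The exact dependence on $p$ under fixed ownership remains open for smaller $\Delta$ and for $\Delta=\infty$.

\appendix
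\begin{center}\large APPENDIX\end{center}

\section{Omitted Proofs for Lower Bounds}\label{app:low}

We write $(a)_\ell=a(a-1)\cdots(a-\ell+1)$ and $a^+=\max\{a,0\}$.

\subsection{Proof of Theorem~\ref{thm:lowpair}(ii)}

Consider any undirected graph $G$ with matching number $\nu$. Take a free family of $\kappa(G)$ blocks with more than one vertex, and one edge in each. Give one end of each edge to organization~2, the other end to organization~3, and all remaining vertices to organization~1. Blocks are factor-critical, so some maximum matching misses all vertices of organization~2, and another misses all vertices of organization~3. Hence $v_{12}=v_{13}=v^*=2\nu$ and $v_{23}=2\kappa(G)$. After adding $X$ and $Y$ with $M=|V(G)|$, Lemma~\ref{lem:three} gives $d^*\ge\kappa(G)-1$.

Now take $t-2$ classes of size $N=\lfloor e/p^2\rfloor$ with $p_{\theta\theta}=\sqrt{e/N}\ge p$. Their mutual compatibility graphs are copies of the Erd\H{o}s--R\'enyi graph $G(N,e/N)$. Since $\kappa$ is additive over disjoint unions, it suffices to show that $\E[\kappa(G(N,e/N))]=\Omega(\log N)$.

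The \emph{Karp--Sipser core} is the graph left after repeatedly deleting isolated vertices, and leaves together with their neighbors. Any maximum matching of it extends, by the deleted leaf edges, to a maximum matching of the whole graph. So its components that are odd cycles lie in $D$, and one maximum matching misses a vertex of each. They therefore lie in distinct blocks forming a free family, and their number is at most $\kappa$.

\citet[Theorem 1]{BC} prove the following about the numbers $n_i$ of vertices of degree $i$ in the Karp--Sipser core of $G(N,e/N)$. The vector $(n_2/N^{3/5},n_3/N^{2/5},n_4/N^{1/5},n_5)$ converges in distribution, and the first coordinate of the limit is almost surely positive. With probability tending to one, all degrees are at most $5$. Given the $n_i$, the graph is a configuration model conditioned to be simple.

Thus with probability tending to one, all degrees are at most $5$, $a:=n_2\ge N^{0.55}$, and the other vertices have total degree $b\le N^{0.45}$. Fix such degrees. For $3\le\ell\le N^{0.05}$, the expected number of $\ell$-cycle components in the unconditioned configuration model is
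\[
 \frac{(a)_\ell\,2^\ell}{2\ell\prod_{i=1}^\ell(2a+b-2i+1)}
 \ge\frac1{2\ell}\Bigl(\frac{2a-2\ell}{2a+b}\Bigr)^\ell=\frac{1-o(1)}{2\ell}.
\]
Given one such component, the rest is a large configuration model with degrees between $2$ and $5$. It is simple with probability bounded away from zero \citep{Bol}. So the expectation remains $\Omega(1/\ell)$ after conditioning on simplicity. Summing over odd $\ell$ gives $\Omega(\log N)$. \qed

\subsection{Proof of Theorem~\ref{thm:lowp}}

Theorem~\ref{thm:lowall}(i) covers $p$ bounded away from zero, and disjoint copies supply the factor $t$. It therefore suffices to construct, as $p\to0$, a market with $O_\Delta(1)$ classes and $\E[d]=\Omega_\Delta(p^{-\alpha(\Delta)})$. Set
\[
 k=\lfloor\Delta/2\rfloor+1,\qquad j=200,\qquad \varepsilon=\frac1{8k},\qquad \delta=16j,\qquad R=\delta/\varepsilon .
\]
Note that $k\ge2j$. Let $N=\lfloor(\varepsilon p^{-k})^{1/(k-1)}\rfloor=\Theta_\Delta(p^{-\alpha(\Delta)})$, and define $\rho\ge p$ by $N^{k-1}\rho^k=\varepsilon$. Then $N\rho\to\infty$.

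\paragraph{Step 1: The market.}
There are \emph{shared} classes $S_1,\dots,S_j$ and, for each \emph{color} $r\le R$, \emph{private} classes $P^r_{j+1},\dots,P^r_k$. All have size $N$. Arcs along
\[
 S_1\to\dots\to S_j\to P^r_{j+1}\to\dots\to P^r_k\to S_1
\]
have probability $\rho$. Since $2k>\Delta$, every feasible cycle on these classes has length $k$ and a single color. We call these the \emph{colored cycles}. Two further classes $X$ and $Y$ have all arcs between them in both directions.

Large organization $r$ owns the private classes of color $r$, and $M=kN$ vertices in each of $X$ and $Y$. Each shared vertex $v$ has its own small organization, which also owns $k$ vertices of $Y$.

\paragraph{Step 2: The cost of stability.}
Let $\nu$ be the largest number of disjoint colored cycles. Call a colored cycle \emph{good} if it meets no other cycle of its color and each of its shared vertices lies on at most $2\delta$ colored cycles. Let $\mathcal F_r$ be the family of good cycles of color $r$, and let $\mathcal F=\bigcup_r\mathcal F_r$.

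Take a stable supplemented exchange with $d$ donors. Let $a_v$ be the utility of the owner of a shared vertex $v$, and let $2M+a_r$ be the utility of large organization $r$. Since $r$ does not block alone, $a_r\ge0$. For a colored cycle $c$, let $a(c)$ be the sum of $a_v$ over its shared vertices. We claim that
\begin{equation}\label{eq:price}
 a_r\ge\sum_{c\in\mathcal F_r}\bigl(k-j-a(c)\bigr)^+ .
\end{equation}
Otherwise, let $r$ join the owners of the shared vertices of the cycles $c\in\mathcal F_r$ with $a(c)<k-j$. There are at most $N$ such cycles, they are disjoint, and the coalition carries them out. For each shared vertex $v$ on them, it pairs $a_v<k$ vertices of $X$ with vertices of $Y$ held by the owner of $v$. This uses at most $kN=M$ vertices of $X$, and $r$ pairs its remaining ones with its own vertices of $Y$. Each small member gets $a_v+1$, and $r$ gets $2M$ plus the right side of \eqref{eq:price}. So the coalition blocks, which proves the claim.

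Cycles in $X\cup Y$ cover at most $2|X|=2RM$ vertices, and each shared vertex lies on at most $2\delta$ good cycles. Together with \eqref{eq:price}, this gives
\begin{equation}\label{eq:gap}
 k\nu+(\Delta-1)d\ \ge\ \sum_ra_r+\sum_va_v\ \ge\ \frac1{2\delta}\sum_{c\in\mathcal F}\Bigl[\bigl(k-j-a(c)\bigr)^++a(c)\Bigr]\ \ge\ \frac{k|\mathcal F|}{4\delta}.
\end{equation}

\paragraph{Step 3: Most cycles are good.}
A vertex that is shared or has color $r$ lies on $\varepsilon$ cycles of color $r$ in expectation. So the expected number of colored cycles is $\delta N$.

Condition on the presence of one colored cycle through such a vertex. We claim that the expected number of other cycles of color $r$ through it is at most $\varepsilon+o(1)$. Those with no arc in common with the given cycle contribute at most $\varepsilon$. A prescribed set of $i$ common arcs, $1\le i<k$, fixes at least $i+1$ vertices. It therefore contributes at most $N^{k-i-1}\rho^{k-i}=\varepsilon(N\rho)^{-i}=o(1)$, and there are at most $2^k$ such sets.

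It follows that the expected number of cycles meeting another of the same color is at most $RkN(\varepsilon^2+o(1))=(\frac18+o(1))\delta N$. It also follows that the number $Z$ of colored cycles through a shared vertex has mean $\delta$ and variance at most $\delta+o(1)$. We have $Z\mathbf 1\{Z>2\delta\}\le2(Z-\delta)^2/\delta$. So the expected number of cycles through shared vertices with $Z>2\delta$ is at most $(2+o(1))jN=(\frac18+o(1))\delta N$. Hence $\E|\mathcal F|\ge(\frac34-o(1))\delta N$.

\paragraph{Step 4: Integral packings are small.}
For $s=\lceil N/8\rceil$, the expected number of families of $s$ disjoint colored cycles is at most
\[
 \frac{((N)_s)^j\,(RN^{k-j}\rho^k)^s}{s!}
 \le\Bigl(\frac{e\delta N}s\Bigr)^s\exp\Bigl(-\frac{js(s-1)}{2N}\Bigr)
 \le\bigl(8e\delta\,e^{-j/16+o(1)}\bigr)^s .
\]
This tends to zero, because $8e\delta<e^{12}$ and $j/16=12.5$. Since always $\nu\le N$, we get $\E[\nu]\le(\frac18+o(1))N$. Taking expectations in \eqref{eq:gap} gives $(\Delta-1)\E[d]\ge(\frac1{16}-o(1))kN$. \qed

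\section{Omitted Proofs for Pairwise Exchange}\label{app:pair}

\subsection{Proof of Lemma~\ref{lem:kappa}}

The edges of $G$ are independent. The probability of an edge depends only on the classes of its ends, and it is either zero or at least $q:=p^2$. We consider only graphs of positive probability, and assume $m\ge2$.

Fix a class $\theta$. The \emph{weight} $w(F)$ of a block $F$ is the number of ordered pairs $(u,v)$ such that $uv$ is an edge of $F$ and $v\in V_\theta$. Scan the blocks of positive weight in order of decreasing weight, breaking ties by a fixed rule. \emph{Select} a block whenever doing so keeps the selected family free. By the matroid property, the number $r=r(G)$ of selected blocks is the largest size of a free family of blocks of positive weight. Moreover, no selected block is spanned by the blocks scanned before it.

Every block with more than one vertex has positive weight for some class. So it suffices to prove that $\E[r]=O(\log(2\min\{m,1/p\}))$.

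\paragraph{Step 1: The switching.}
Choose an ordered triple $F_1,F_2,F_3$ of distinct selected blocks, with weights $w_1,w_2,w_3$. In each $F_i$ choose a pair $(u_i,v_i)$ counted by $w_i$.

Let $a$ be the number of vertices of $F_1$ whose class has positive edge probability with $\theta$. One of them is $u_1$. A perfect matching of $F_1-u_1$ shows that $|F_1\cap V_\theta|-1\le a-1$, so $w_1\le a^2$. We can therefore choose, by a fixed rule, a set $L\subseteq F_1-u_1$ of $\lceil\sqrt{w_1}\rceil-1$ such vertices. For any $T\subseteq L$, define
\[
 G'=G-\{u_1v_1,u_2v_2,u_3v_3\}+\{u_1v_2,u_2v_3,u_3v_1\}+\{xv_2:x\in T\}.
\]
The added edges are distinct, and they are absent from $G$ because they join different blocks. All $v_i$ lie in $V_\theta$, so for $T=\emptyset$ we have $\Pr(G')=\Pr(G)$. Hence
\begin{equation}\label{eq:mass}
 \sum_{T\subseteq L}\Pr(G')=\Pr(G)\prod_{x\in L}\frac1{1-\Pr(xv_2\text{ is an edge})}\ \ge\ \Pr(G)\,e^{q(\sqrt{w_1}-1)} .
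\end{equation}
Let $F'$ be the subgraph of $G'$ induced by $F_1\cup F_2\cup F_3$. Since $2|L|\le w_1$, its weight satisfies
\begin{equation}\label{eq:weight}
 w_1+w_2+w_3\le w(F')\le2(w_1+w_2+w_3).
\end{equation}

\paragraph{Step 2: $F'$ is a selected block of $G'$.}
We first show that $F'$ is factor-critical. We may ignore $T$ and, by cyclic symmetry, delete a vertex $x\in F_1$. Take a perfect matching of $F_1-x$ in $G$. If it avoids $u_1v_1$, add $u_2v_3$ and perfect matchings of $F_2-u_2$ and $F_3-v_3$. Otherwise replace $u_1v_1$ by $u_1v_2$ and $u_3v_1$, and add perfect matchings of $F_2-v_2$ and $F_3-u_3$. Either way we obtain a perfect matching of $F'-x$.

Let $A$ be the Gallai--Edmonds set of $G$. The odd components of $G'-A$ are $F'$ and the other blocks of $G$, all factor-critical. The even components have perfect matchings. As $\{F_1,F_2,F_3\}$ is free in $G$, the set $A$ can be matched into distinct odd components other than $F'$. Consequently every maximum matching of $G'$ matches $A$ into distinct odd components, misses one vertex in each remaining odd component, and misses nothing else. So $F'$ is a block of $G'$, and the other blocks of $G'$ are blocks of $G$. A family of blocks is free in $G'$ exactly when $A$ can be matched into distinct odd components outside it.

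Let $\mathcal X$ be the family selected in $G'$ before $F'$ is scanned. The edges at $A$ are unchanged, so $\mathcal X$ is also free in $G$. By \eqref{eq:weight}, its members are heavier than each $F_i$, and so they precede each $F_i$ in the scan of $G$. No $F_i$ is spanned by its predecessors, so $\mathcal X\cup\{F_1,F_2,F_3\}$ is free in $G$. Hence $\mathcal X\cup\{F'\}$ is free in $G'$, and $F'$ is selected.

\paragraph{Step 3: Double counting.}
The graph $G$ and all choices in Step~1 can be recovered from $G'$, $F'$ and the three pairs $(u_1,v_2),(u_2,v_3),(u_3,v_1)$. To do so, first undo the exchange of three edges. Then $F_1$ is the component of $v_1$ in $F'-v_2$, and $T$ is the set of neighbors of $v_2$ in $F_1$.

Each of the three pairs is counted by $w(F')$. So a given $(G',F')$ arises from at most $w(F')^3$ switchings. By Step~2, the sum of $\Pr(G')/w(F')^3$ over all switchings of all graphs is therefore at most $\E[r]$. With \eqref{eq:mass} and \eqref{eq:weight}, this gives
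\begin{equation}\label{eq:Z}
 \E[Z]\le\E[r],\qquad\text{where}\quad
 Z:=\sum_{(F_1,F_2,F_3)}\frac{w_1w_2w_3\,e^{q(\sqrt{w_1}-1)}}{8(w_1+w_2+w_3)^3}
\end{equation}
and the sum is over ordered triples of distinct selected blocks.

\paragraph{Step 4: A lower bound on $Z$.}
Choose an absolute constant $w_0\ge2$ such that $e^{w^{1/4}-1}\ge216w^2$ for all $w\ge w_0$. Let $S$ be the least integer with $2^S\ge\min\{m^2,\max\{w_0,q^{-4}\}\}$. Then $1\le S=O(\log(2\min\{m,1/p\}))$.

Suppose first that the largest selected weight $w$ is at least $2^S$. Since $w<m^2$, we have $w\ge w_0$ and $q\sqrt w\ge w^{1/4}$. Every triple that starts with this block contributes at least $e^{q(\sqrt w-1)}/(216w^2)\ge1$. Thus $Z\ge(r-1)(r-2)\ge2r-4$.

Otherwise, for $0\le i<S$, let $r_i$ be the number of selected weights in $[2^i,2^{i+1})$, so that $\sum_ir_i=r$. A triple within one interval contributes at least $1/(8\cdot6^3)$. There is an absolute constant $C'\ge4$ such that $s(s-1)(s-2)/(8\cdot6^3)\ge2s-C'$ for all integers $s\ge0$. Summing over $i$ gives $Z\ge2r-C'S$.

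The last inequality thus holds in both cases. By \eqref{eq:Z}, $\E[r]\le C'S$. \qed

\section{Omitted Proofs for Cyclic Exchange}\label{app:cyc}

\subsection{Proof of Lemma~\ref{lem:pack}}

Let $L=2(2^k+1)(2k+1)$. First consider $k$ sets of size $s$, with arc probability $\rho$, where $s\ge L\rho^{-k/(k-1)}$. Then $s\rho\ge L$, and the expected number of $k$-cycles is $\mu=(s\rho)^k\ge Ls$. Let $\Lambda$ be the expected number of ordered pairs of $k$-cycles that share an arc, including equal pairs. Janson's inequality \citep[Theorem 2.14]{JLR} bounds the probability of having no $k$-cycle by $\exp(-\mu^2/(2\Lambda))$. Distinct cycles with $i\ge1$ common arcs have at least $i+1$ common vertices, so
\[
 \frac{\Lambda}{\mu^2}\le\frac1\mu+\frac{2^k}{s^2\rho}\le\frac{2^k+1}{Ls}.
\]
The probability is therefore at most $e^{-(2k+1)s}$.

Now take $k$ sets of equal size at most $2s$. There are at most $2^{2ks}$ ways to choose an $s$-subset of each. So with probability at least $1-e^{-s}$, every maximal family of disjoint $k$-cycles leaves fewer than $s$ vertices in each set.

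For $i\ge0$ put $\rho_i=2^{-i/2}p/4$ and $s_i=2^is_0$, where $s_0=\lceil L\rho_0^{-k/(k-1)}\rceil$. Since $k/(k-1)\le2$, we have $s_i\ge L\rho_i^{-k/(k-1)}$. Since $\sum_i\rho_i\le p$, the random graph can be coupled to contain independent layers with arc probabilities $\rho_i$.

Choose $I$ with $2s_I\ge|Q_1|$. For $i=I,I-1,\dots,0$, remove a maximal family of disjoint $k$-cycles of layer $i$ from the remaining vertices. Say that stage $i$ succeeds if at most $s_i$ vertices then remain in each set. If all earlier stages succeeded, stage $i$ starts with at most $2s_i$ vertices per set and fails with probability at most $e^{-s_i}$. Splitting according to the first failure, the expected number of vertices left in each set is at most
\[
 s_0+\sum_{i\ge0}2s_ie^{-s_i}\le s_0+2=O_k\bigl(p^{-k/(k-1)}\bigr).
\]
This proves the lemma. \qed

\end{document}
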